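\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\title{A short proof of the Li--Li--Liu theorem on the $Q$-curvature
of a 4-manifold with $\int_MQ\,dV_g=8\pi^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

On a closed surface $(M,g)$, a function $K$ is the Gaussian curvature of
$e^{2u}g$ exactly when $-\Delta u+K_g=Ke^{2u}$. On a closed four-manifold,
the roles of $K_g$ and $-\Delta$ are taken by the $Q$-curvature and the
Paneitz operator,
\[
Q=-\frac1{12}\big(\Delta R-R^2+3|\Ric|^2\big),\qquad
Pu=\Delta^2u-\dv\Big(\big(\tfrac23Rg-2\Ric\big)\nabla u\Big),
\]
where $\Delta=\dv\nabla$. The metric $e^{2u}g$ has $Q$-curvature $h$
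exactly when
\begin{equation}\label{eq}
Pu+2Q=2he^{4u}.
\end{equation}
The number $k=\int_MQ\,dV_g$ depends only on the conformal class. We call
$P$ \emph{positive} if it is nonnegative and its kernel consists of the
constants.

For constant $h$, Chang and Yang \cite{CY} solved (\ref{eq}) by
minimization when $P$ is positive and $k<8\pi^2$. Djadli and Malchiodi
\cite{DM} solved it by min-max when $\ker P=\R$ and $k$ is not a positive
multiple of $8\pi^2$. At $k=8\pi^2$ minimizing sequences can concentrate.
Li, Li and Liu \cite{LLL} found the exact level at which this happens and
deduced an existence theorem, in analogy with the work of Ding, Jost, Li
and Wang \cite{DJLW} on surfaces. The purpose of this paper is to give a
short proof of these results, with no blow-up analysis.

From now on $k=8\pi^2$, $P$ is positive, and $h$ (written $\tilde Q$ in
\cite{LLL}) is a smooth function which is positive somewhere. Unless
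otherwise indicated, integrals are over $M$ and with respect to $dV_g$.
The functional of (\ref{eq}) is
\[
II(u)=\int uPu+4\int Qu-8\pi^2\log\int he^{4u},\qquad u\in W^{2,2}(M),
\]
with $II(u)=+\infty$ if $\int he^{4u}\le0$. Let $G_p$ be a Green function
with pole $p$:
\[
PG_p+2Q=16\pi^2\delta_p,\qquad G_p=-2\log d(\cdot,p)+S_p\ \text{ near }p.
\]
Put $S_0(p)=S_p(p)$ and
\begin{equation}\label{Lambda}
\Lambda(p)=-16\pi^2\log\frac{\sqrt{3h(p)}}{12}-8\pi^2\log8\pi^2
-16\pi^2S_0(p)+2\int QG_p+\Big(\frac83-16\Big)\pi^2,
\end{equation}
with $\Lambda(p)=+\infty$ if $h(p)\le0$. Adding a constant to $G_p$ does
not change $\Lambda(p)$. The following three statements are the main
results of \cite{LLL}.

\begin{thm}\label{main1}
Let $(M,g)$ be a closed four-manifold with $k=8\pi^2$ and $P$ positive.
If $II$ has no minimizer in $W^{2,2}(M)$, then
\[
\inf_{u\in W^{2,2}(M)}II(u)=\inf_{p\in M}\Lambda(p).
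\]
\end{thm}

\begin{thm}\label{main2}
Let $(M,g)$ be as in Theorem \ref{main1}, let $p'$ be a minimum point of
$\Lambda$, and write $S=S_{p'}$. If
\begin{equation}\label{cond}
h\Big(\Delta S+4|\nabla S|^2-\frac R{18}\Big)
+2\langle\nabla S,\nabla h\rangle+\frac14\Delta h>0\quad\text{at }p',
\end{equation}
then (\ref{eq}) has a smooth solution which minimizes $II$.
\end{thm}

\begin{cor}\label{main3}
Take $h\equiv1$ in Theorem \ref{main2}. If
$\Delta S+4|\nabla S|^2-R/18>0$ at $p'$, then $g$ is conformal to a metric
of constant $Q$-curvature.
\end{cor}

The existence theorem is stated in \cite{LLL} for $h>0$. The argument
below allows $h$ to change sign at no extra cost; compare \cite{Z} for
surfaces.

The original proof minimizes subcritical functionals, studies the blow-up
of the minimizers with Malchiodi's estimates \cite{M} and Lin's
classification \cite{Lin}, and bounds the energy of the neck by a
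biharmonic capacity. Bi and Li \cite{BL} later studied the critical case
by the $Q$-curvature flow. Ndiaye \cite{N} and Ahmedou and Ndiaye
\cite{AN} treat all the resonant values of $k$ by means of critical points
at infinity.

The work closest to ours is that of Okikiolu \cite{O}. She proved the dual
form of Theorem \ref{main1}, in every dimension, for the particular weight
$h$ that makes $\Lambda$ constant. Her starting point is the sharp
logarithmic Hardy--Littlewood--Sobolev inequality of Carlen and Loss
\cite{CL} and Beckner \cite{B}. We start there too. The duality in Lemma
\ref{dual} goes back to \cite{CL,B} and appears on manifolds in
\cite[Theorem 3]{O}, and Lemma \ref{local} is essentially
\cite[Lemma 2.4(a)]{O}. From this point Okikiolu proves a non-sharp
inequality on $M$, by polarization and a partition of unity. She then
minimizes regularized functionals, proves separate estimates for
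concentrating and non-concentrating sequences, and passes to the limit by
uniform regularity estimates \cite[Propositions 2.9--2.13 and
Lemma 2.14]{O}.

We replace these steps by one inequality, Lemma \ref{key}, valid for every
positive density. It is obtained by summing the local estimate over a
partition of unity with $\sum\chi_i^2=1$. This device is borrowed from the
IMS localization formula, in its form for integral kernels (see
\cite{LY}). The inequality shows at once that $II$ is coercive below the
level $\inf\Lambda$, so the direct method applies to any minimizing
sequence. No approximate problem or concentration alternative is needed,
and neither is the sharp Adams--Fontana inequality. For the upper bound we
use, like \cite{DJLW,LLL}, a bubble attached to the Green function. Ours
has one parameter, and the Green representation formula reduces its energy
to an elementary integral. The metric is expanded only to second order,
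instead of fourth.

The proofs use nothing about $Q$ except that it is smooth and has integral
$8\pi^2$. They therefore also cover the equation $Pu+16\pi^2=2he^{4u}$ on
a manifold of unit volume with positive $P$, which is mentioned in
\cite{LLL}.

\section{Preliminary estimates}

Write $\|u\|^2=\int uPu$, understood as the associated quadratic form on
$W^{2,2}(M)$. Since $P$ is elliptic and positive, $\|\cdot\|$ is
equivalent to the $W^{2,2}$ norm on functions of mean zero. A
\emph{density} is a nonnegative $L^2$ function with integral $1$. Besides
linear elliptic theory, we quote two classical facts.

\medskip
(A) \emph{If $u_j\rightharpoonup u$ in $W^{2,2}(M)$, then
$e^{4u_j}\to e^{4u}$ in $L^s(M)$ for every $s<\infty$.} This follows from
$W^{2,2}\subset W^{1,4}$ and Trudinger's inequality with any positive
exponent; see \cite[Theorem 2.46]{A}.

\medskip
(B) (\cite{CL,B}) \emph{Every compactly supported density $f$ on $\R^4$
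satisfies}
\[
\int_{\R^4}f\log f\,dx+4\iint_{\R^4\times\R^4}f(x)f(y)\log|x-y|\,dx\,dy
\ \ge\ c_0:=\log\frac6{\pi^2}-\frac53 .
\]
The constant $c_0$ is the value of the left side at the extremal
$f_0=\frac6{\pi^2}(1+|x|^2)^{-4}$, for which
$\int f_0(y)\log|x-y|\,dy=\frac12\log(1+|x|^2)$ and
$\int f_0\log(1+|x|^2)\,dx=\frac56$.

\medskip
We normalize the Green function by $\int QG_p=0$. Then (\ref{Lambda})
becomes
\begin{equation}\label{Lambda2}
\Lambda(p)=8\pi^2\big(c_0-\log h(p)-2S_0(p)\big).
\end{equation}
Fix $\delta>0$ with $2\delta$ less than the injectivity radius, and a
smooth function $\zeta$ equal to $1$ on $[0,\delta]$ and to $0$ on
$[2\delta,\infty)$. Define $S_p$ on all of $M$ by
\[
G_p=-2\zeta(r)\log r+S_p,\qquad r=d(\cdot,p).
\]
The map $p\mapsto S_p$ is continuous from $M$ to
$W^{4,3}(M)\subset C^2(M)$. This standard fact is proved in the Appendix
(Lemma \ref{green}). In particular $S_0$ is continuous and $\Lambda$
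attains its infimum, which we denote by $8\pi^2\ell$.

In the rest of this section, and in Lemma \ref{key}, we take $h$ to be
positive and merely continuous. For a density $\rho$ on $M$ put
\[
E(\rho)=\int\rho\log\frac\rho h,\qquad
F(\rho)=E(\rho)-2\iint G_y(x)\rho(x)\rho(y).
\]
Both are finite, because the functions $G_y$ are bounded in $L^2$.

\begin{lem}\label{dual}
Given $u\in W^{2,2}(M)$, let $\rho=he^{4u}/\int he^{4u}$ and
$v=\int G_y\,\rho(y)\,dV_g(y)$. Then
\begin{equation}\label{duality}
II(u)=\|u-v\|^2+8\pi^2F(\rho),\qquad
\|v\|^2=8\pi^2\big(E(\rho)-F(\rho)\big).
\end{equation}
\end{lem}

\begin{proof}
By (A), $\rho$ is a density. By Fubini's theorem, $Pv=16\pi^2\rho-2Q$ and
$\int Qv=0$. Hence $v\in W^{4,2}$ and $\|v\|^2=16\pi^2\int v\rho$, which
is the second identity. Since $E(\rho)=4\int u\rho-\log\int he^{4u}$,
\[
II(u)=\|u\|^2-2\int u\,(16\pi^2\rho-2Q)+8\pi^2E(\rho)
=\|u-v\|^2-\|v\|^2+8\pi^2E(\rho).\qedhere
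\]
\end{proof}

\begin{lem}\label{local}
Let $\eta>0$. Every $p\in M$ has a neighborhood $U$ such that
$F(\rho)\ge\ell-\eta$ for all densities $\rho$ supported in $U$.
\end{lem}

\begin{proof}
In normal coordinates at $p$, the function $f=\rho\sqrt{|g|}$ is a density
on $\R^4$. By (B),
\[
F(\rho)\ge c_0-\int f\log\big(h\sqrt{|g|}\big)\,dx
-2\iint\big(G_y(x)+2\log|x-y|\big)f(x)f(y)\,dx\,dy .
\]
As $x,y\to0$ with $x\ne y$, we have $h\sqrt{|g|}\to h(p)$ and
$d(x,y)/|x-y|\to1$, so $G_y(x)+2\log|x-y|\to S_0(p)$. If $U$ is small, the
right side is therefore at least $c_0-\log h(p)-2S_0(p)-\eta\ge\ell-\eta$.
\end{proof}

\section{The proof of Theorem \ref{main1}}

The next lemma is the main step. The number $a$ in it is a variance, which
measures how far $\rho$ is from a point mass.

\begin{lem}\label{key}
For each $\eta>0$ there is a constant $C$ with the following property. For
every density $\rho>0$ on $M$ there is $a\in[0,1]$ such that
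\begin{equation}\label{keyineq}
F(\rho)\ \ge\ \ell-\eta+\frac a2E(\rho)-C\sqrt a .
\end{equation}
\end{lem}

\begin{proof}
Choose finitely many smooth functions $\chi_i\ge0$, none identically zero,
with $\sum\chi_i^2=1$ and with each $\chi_i$ supported in a neighborhood
given by Lemma \ref{local}. The function
\[
b(x,y)=1-\sum_i\chi_i(x)\chi_i(y)=\frac12\sum_i\big(\chi_i(x)-\chi_i(y)\big)^2
\]
takes values in $[0,1]$ and is $O(d(x,y)^2)$. Hence $b(x,y)G_y(x)^2$ is
bounded. Given $\rho$, set
\[
m_i=\int\chi_i\rho>0,\qquad
\beta(x)=\int b(x,y)\rho(y)\,dV_g(y)=1-\sum_im_i\chi_i(x),
\]
\[
a=\int\beta\rho=1-|m|^2,\qquad\text{where } |m|^2=\sum_im_i^2 .
\]
Then $0\le a\le1$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{beta}
1\ge\beta\ge1-|m|\ge\frac a2 .
\end{equation}

Apply Lemma \ref{local} to the density $\chi_i\rho/m_i$, multiply by
$m_i^2$, and sum over $i$. The result is
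\[
\int(1-\beta)\rho\log\frac\rho h
+\sum_i\int\rho\,m_i\chi_i\log\frac{\chi_i}{m_i}
-2\iint(1-b)\,G_y(x)\rho(x)\rho(y)\ \ge\ (1-a)(\ell-\eta).
\]
Since $\log s\le s-1$, the middle term is at most
$\sum_i\int\rho\,\chi_i(\chi_i-m_i)=a$. Thus
\begin{equation}\label{sum}
F(\rho)\ge(1-a)(\ell-\eta)-a+\int\beta\rho\log\frac\rho h
-2\iint b\,G_y(x)\rho(x)\rho(y).
\end{equation}

We estimate the last two terms by the Cauchy--Schwarz inequality. As
$\iint b\,\rho(x)\rho(y)=a$,
\[
\Big|\iint b\,G_y(x)\rho(x)\rho(y)\Big|
\le\sqrt a\,\sup_{x\ne y}\big(b(x,y)G_y(x)^2\big)^{1/2}.
\]
As $s\log s\ge-\sqrt s$ for $s>0$, the function
$\rho\log(\rho/h)+\sqrt{\rho h}$ is nonnegative. So (\ref{beta}) gives
\[
\int\beta\rho\log\frac\rho h
\ \ge\ \frac a2\int\Big(\rho\log\frac\rho h+\sqrt{\rho h}\Big)
-\int\beta\sqrt{\rho h}
\ \ge\ \frac a2E(\rho)-\sqrt a\,\Big(\int h\Big)^{1/2}.
\]
Inserting both estimates in (\ref{sum}) and using $a\le\sqrt a$, we obtain
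(\ref{keyineq}).
\end{proof}

We now return to a smooth $h$ which is positive somewhere.

\begin{lem}\label{attain}
If $\inf II<\inf\Lambda$, then (\ref{eq}) has a smooth solution which
minimizes $II$.
\end{lem}

\begin{proof}
Fix $\eta>0$ such that $\inf II<c:=8\pi^2(\ell-2\eta)$. We claim that
$\|u\|$ is bounded on the set $\{II\le c\}$.

In proving the claim we may assume that $h$ is positive and continuous.
Indeed, replacing $h$ by $\max(h,\tau)$ does not increase $II$, and by
(\ref{Lambda2}) it does not change $\ell$ if $\tau>0$ is small. Let
$II(u)\le c$, and let $\rho,v$ be as in Lemma \ref{dual}. Then
$F(\rho)\le\ell-2\eta$, so Lemma \ref{key} gives
\[
\frac a2E(\rho)\le C\sqrt a-\eta\le\frac{C^2a}{4\eta}.
\]
The first inequality excludes $a=0$. Hence $E(\rho)\le C^2/(2\eta)$. By
Jensen's inequality $E(\rho)\ge-\log\int h$, so (\ref{keyineq}) also
bounds $F(\rho)$ from below. Now (\ref{duality}) bounds $\|u-v\|$ and
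$\|v\|$, and the claim follows.

Take a minimizing sequence $u_j$ in $\{II\le c\}$ with $\int u_j=0$. By
the claim, a subsequence converges weakly in $W^{2,2}$ to some $u$. The
bound $II(u_j)\le c$ keeps $\int he^{4u_j}$ away from $0$, and by (A)
these integrals converge to $\int he^{4u}$. Since $\|\cdot\|$ is weakly
lower semicontinuous, $u$ minimizes $II$. Add a constant to $u$ so that
$\int he^{4u}=8\pi^2$. The Euler--Lagrange equation is then (\ref{eq}).
Its right side lies in every $L^s$, $s<\infty$, so $u$ is smooth by
elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $II$ has no minimizer, then $\inf II\ge\inf\Lambda$ by Lemma
\ref{attain}. The opposite inequality always holds, by Lemma \ref{test} in
the next section.
\end{proof}

\section{The test function}

Fix $p$ with $h(p)>0$. Write $r=d(\cdot,p)$, $S=S_p$ and $H=he^{4S}$, and
define
\[
\psi_\epsilon=\zeta(r)\log\Big(1+\frac{\epsilon^2}{r^2}\Big),\qquad
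\phi_\epsilon=G_p-\psi_\epsilon .
\]
On $B_\delta=B_\delta(p)$ we have
$\phi_\epsilon=S-\log(\epsilon^2+r^2)$, so $\phi_\epsilon\in W^{4,3}(M)$.

\begin{lem}\label{test}
As $\epsilon\to0$,
\[
II(\phi_\epsilon)=\Lambda(p)
-8\pi^2\epsilon^2\Big(\frac{\Delta H(p)}{4H(p)}-\frac{R(p)}{18}\Big)
+o(\epsilon^2).
\]
\end{lem}

\begin{proof}
We use normal coordinates at $p$ and write $R=R(p)$ and
$q=R_{ij}(p)x^ix^j$. Recall that $\sqrt{|g|}=1-q/6+O(r^3)$, and that the
mean of $q$ over the Euclidean sphere of radius $r$ is $Rr^2/4$. Radial
integrals are computed with the variable
\[
z=\frac{r^2}{\epsilon^2+r^2},\qquad
\epsilon^2+r^2=\frac{\epsilon^2}{1-z},\qquad
2\pi^2r^3\,dr=\frac{\pi^2\epsilon^4z\,dz}{(1-z)^3}.
\]

\emph{The exponential term.} Since $H\in C^2$, the spherical mean of
$H\sqrt{|g|}$ is
$H(p)+\big(\frac18\Delta H(p)-\frac1{24}RH(p)\big)r^2+o(r^2)$. Moreover
\[
\int_{\R^4}\frac{dx}{(\epsilon^2+r^2)^4}=\frac{\pi^2}{6\epsilon^4},\qquad
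\int_{\R^4}\frac{r^2\,dx}{(\epsilon^2+r^2)^4}=\frac{\pi^2}{3\epsilon^2}.
\]
Outside $B_\delta$ the functions $\phi_\epsilon$ are uniformly bounded.
Therefore
\begin{equation}\label{exp}
\int he^{4\phi_\epsilon}=\frac{\pi^2H(p)}{6\epsilon^4}
\Big[1+\epsilon^2\Big(\frac{\Delta H(p)}{4H(p)}-\frac R{12}\Big)
+o(\epsilon^2)\Big].
\end{equation}

\emph{The other two terms.} Let $\sigma=P\phi_\epsilon+2Q\in L^3(M)$. The
equation and the normalization of $G_p$ give
$\int G_p\sigma=16\pi^2\phi_\epsilon(p)-2\int Q\phi_\epsilon$. Hence
\begin{equation}\label{energy}
\|\phi_\epsilon\|^2+4\int Q\phi_\epsilon
=\int(G_p-\psi_\epsilon)\sigma+2\int Q\phi_\epsilon
=16\pi^2\big(S_0(p)-2\log\epsilon\big)-\int\psi_\epsilon\sigma .
\end{equation}
Away from $p$ we have $\sigma=-P\psi_\epsilon$. In particular
$\psi_\epsilon\sigma=O(\epsilon^4)$ outside $B_\delta$. Inside $B_\delta$
we apply Lemma \ref{radial} to $\Phi(t)=\log t-\log(\epsilon^2+t)$. For
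this function $W=-\epsilon^2(\epsilon^2+t)^{-2}$ and
$|\Phi^{(j)}|\le C\epsilon^2t^{-j}(\epsilon^2+t)^{-1}$ for $j=1,2,3$. We
get
\[
\sigma=\frac{96\epsilon^4}{(\epsilon^2+r^2)^4}
+\frac{8R\,\epsilon^2}{3(\epsilon^2+r^2)^2}
-\frac{32q\,\epsilon^2}{3(\epsilon^2+r^2)^3}
+O\Big(\frac{\epsilon^2}{r(\epsilon^2+r^2)}\Big),
\]
where the first term is $\Delta_0^2\Phi(r^2)$. The spherical mean of
$\sigma\sqrt{|g|}$ is therefore
\[
\frac{96\epsilon^4}{(\epsilon^2+r^2)^4}
+\frac{R\,\epsilon^4}{(\epsilon^2+r^2)^3}\Big(\frac83-4z\Big)
+O\Big(\frac{\epsilon^2}{r(\epsilon^2+r^2)}\Big).
\]
The remainder contributes at most
$C\epsilon^2\int_0^\infty\log(1+\epsilon^2/r^2)\,dr=O(\epsilon^3)$ to
$\int\psi_\epsilon\sigma$. On $B_\delta$ we have $\psi_\epsilon=-\log z$,
and $z$ runs from $0$ to $1-O(\epsilon^2)$. Using
$\int_0^1(-\log z)z^j\,dz=(j+1)^{-2}$, we find
\begin{align*}
\int\psi_\epsilon\sigma
&=\pi^2\int_0^1(-\log z)\Big[96z(1-z)
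 +R\epsilon^2\Big(\frac83z-4z^2\Big)\Big]dz+O(\epsilon^3)\\
&=\frac{40}3\pi^2+\frac29\pi^2R\,\epsilon^2+O(\epsilon^3).
\end{align*}
Together with (\ref{exp}) and (\ref{energy}), this yields
\begin{align*}
II(\phi_\epsilon)={}&-8\pi^2\log\frac{\pi^2h(p)}6-16\pi^2S_0(p)
-\frac{40}3\pi^2\\
&-8\pi^2\epsilon^2\Big(\frac{\Delta H(p)}{4H(p)}-\frac R{12}
+\frac R{36}\Big)+o(\epsilon^2).
\end{align*}
The first line equals $\Lambda(p)$ by (\ref{Lambda2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} and Corollary \ref{main3}]
Take $p=p'$. The left side of (\ref{cond}) equals
$h\big(\frac{\Delta H}{4H}-\frac R{18}\big)$, and $h(p')>0$. By Lemma
\ref{test}, $II(\phi_\epsilon)<\Lambda(p')=\inf\Lambda$ for small
$\epsilon$, so Lemma \ref{attain} applies. The corollary is the case
$h\equiv1$.
\end{proof}

\section{Appendix}

We compute $P$ on radial functions and deduce the regularity of $S_p$. The
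second result is well known; see for instance the appendix of \cite{LLL}.
We use normal coordinates at $p$, with $t=r^2$, $q=R_{ij}(p)x^ix^j$, and
$\Delta_0$ the Euclidean Laplacian.

\begin{lem}\label{radial}
Let $\phi=\Phi(t)$, with $\Phi$ smooth for $t>0$, and put $W=(t\Phi')'$.
For $0<r<\delta$,
\[
P\phi=\Delta_0^2\phi-\frac83R(p)W-\frac{16}3qW'+O(\mathcal E),\qquad
\mathcal E=r|\Phi'|+r^3|\Phi''|+r^5|\Phi'''|,
\]
where the implied constant depends only on $(M,g)$.
\end{lem}

\begin{proof}
Write $R=R(p)$. By the Gauss lemma,
\[
\Delta\phi=\Delta_0\phi+\theta\Phi',\qquad
\Delta_0\phi=4t\Phi''+8\Phi',\qquad
\theta=2x^i\partial_i\log\sqrt{|g|}=-\tfrac23q+O(r^3).
\]
The function $\theta$ is smooth, with
$x^i\partial_i\theta=-\frac43q+O(r^3)$ and $\Delta\theta=-\frac43R+O(r)$.
Applying the first formula to the radial functions $\Delta_0\phi$ and
$\Phi'(t)$, we get
\begin{align*}
\Delta^2\phi&=\Delta_0^2\phi+\theta(4t\Phi'''+12\Phi'')
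+\Phi'\Delta\theta+4\Phi''x^i\partial_i\theta
+\theta(4t\Phi'''+8\Phi''+\theta\Phi'')\\
&=\Delta_0^2\phi-\tfrac43R\Phi'-\tfrac23q\,(8t\Phi'''+28\Phi'')
+O(\mathcal E).
\end{align*}
Since $\partial_i\partial_j\phi=2\delta_{ij}\Phi'+4x^ix^j\Phi''$, the
remaining part of $P\phi$ is
\[
-\big(\tfrac23R\delta_{ij}-2R_{ij}(p)\big)\partial_i\partial_j\phi
+O(\mathcal E)
=-\tfrac43R\Phi'-\tfrac83Rt\Phi''+8q\Phi''+O(\mathcal E).
\]
Add the two expressions, and use $W=\Phi'+t\Phi''$ and
$W'=2\Phi''+t\Phi'''$.
\end{proof}

\begin{lem}\label{green}
The map $p\mapsto S_p$ is continuous from $M$ to $W^{4,3}(M)\subset C^2(M)$.
\end{lem}

\begin{proof}
Let $\Gamma_p=-2\zeta(r)\log r$, and let $e_p$ be the function $P\Gamma_p$
on $M\setminus\{p\}$. For $\Phi=-\log t$ we have $W=0$ and
$\Delta_0^2\phi=0$, so Lemma \ref{radial} gives $|e_p|\le C/r$, uniformly
in $p$. Thus $e_p$ is bounded in $L^{7/2}$. Since $e_p(x)$ is continuous
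in $(p,x)$ off the diagonal, $p\mapsto e_p$ is continuous into $L^3$.

Integrate by parts on $M\setminus B_s(p)$ and let $s\to0$. The only
boundary term that survives is the one containing
$\partial_r\Delta\Gamma_p=8r^{-3}+O(r^{-1})$. As $|S^3|=2\pi^2$, we obtain
$P\Gamma_p=16\pi^2\delta_p+e_p$ in the sense of distributions. Hence
\[
PS_p=-2Q-e_p,\qquad \int QS_p=-\int Q\Gamma_p ,
\]
and both right sides depend continuously on $p$, in $L^3$ and in $\R$
respectively. Because $\ker P=\R$ and $\int Q\ne0$, elliptic theory gives
$S_p\in W^{4,3}$ and the estimate
$\|w\|_{W^{4,3}}\le C\big(\|Pw\|_{L^3}+|\int Qw|\big)$. Apply it to
$w=S_p-S_{\tilde p}$ and let $\tilde p\to p$.
\end{proof}

\end{document}
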